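\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dn}{\mathcal{N}}
\newcommand{\htheta}{\hat\theta}
\newcommand{\hsigma}{\hat\sigma}

\begin{document}
\title{Computational Limits of Uncertainty Quantification\\ Under Group Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a group of regression coefficients can be inferred in polynomial time when the other coefficients are group sparse, the design covariance is unknown, and no minimum signal strength is assumed. Suppose there are $n$ observations, $q$ active groups of size $d$, and a target of dimension $m$. Up to logarithmic factors, the error of our method exceeds that of an oracle by
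$b_n=\min\{qd^{1/2}m^{1/4}/n,\ (qd^{1/2}/n)^{1/2}\}$.
The method gives simultaneous chi-squared confidence regions for all groups once $n\gg q^2d$, where earlier theory needs $n\gg q^2d^2$. If there are at least $q^2$ other groups and the hypergraph planted clique conjecture holds, no polynomial-time method improves $b_n$ by a power of $n$. For low-degree polynomials the lower bound is unconditional. Exhaustive search improves $b_n$ by a factor as large as $m^{1/4}$. Inference on a group therefore has a statistical-computational gap in a model where estimation of the whole vector has none.
\end{abstract}

\section{Introduction}

\subsection{Overview and background}

Methods of inference for high-dimensional regression fall into three broad families. The first splits or resamples the data \citep{WR09,CL11}. The second conditions on a selected model \citep{Lee16}. The third removes the bias of a penalized estimator \citep{ZZ14,vdG14,JM14}. For a single coefficient, the limits of inference are well understood. Suppose the design covariance is unknown and $s\le p^{a}$ of the $p$ coefficients are nonzero, where $a<1/2$. \citet{CG17} show that the shortest honest interval has length of order $n^{-1/2}+s\log p/n$. A de-biased lasso attains this length, so computation is no obstacle.

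This paper concerns groups of coefficients. Consider the model
\begin{equation}\label{eq:model}
y=X\beta_0+\varepsilon,\qquad \varepsilon\sim\dn_n(0,\sigma^2I_n),
\end{equation}
where the rows of $X\in\R^{n\times p}$ are drawn from $\dn_p(0,\Sigma)$, independently of one another and of $\varepsilon$. The predictors form $J$ groups of size $d$. We fix a nonempty proper subset $G$ of the groups. The target is $\theta=\beta_{0(G)}\in\R^m$, where $m=|G|d$. Let $S=\{j\notin G:\beta_{0(j)}\neq0\}$. For an integer $q\ge1$ and a constant $M>1$, the parameter space is
\begin{equation}\label{eq:Theta}
\Theta=\left\{(\beta_0,\Sigma,\sigma):\ |S|\le q,\ \ M^{-1}I\preceq\Sigma\preceq MI,\ \ 0<\sigma\le1,\ \ \|\beta_{0(S)}\|\le n\sigma\right\}.
\end{equation}
The last constraint only limits the number of iterations of our algorithm, and any fixed power of $n$ would do. Active coefficients may be arbitrarily small. Two cases are of most interest: $m=d$, where the target is one of the groups, and $d=1$, where it is a block of coefficients under ordinary sparsity.

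The group lasso \citep{YL06} estimates a group-sparse vector at the minimax rate as soon as $n\gg q(d+\log J)$ \citep{Lou11}. Existing theory for inference needs far more data. \citet{ZM17} prove that a parametric bootstrap of the group lasso is valid when $n\gg q^2(d+\log J)^2$, provided that every active group is either strong or very weak. They pose the removal of this signal strength condition as an open problem for the bootstrap. \citet{MZ16} de-bias the group lasso and need no such condition, but they use the same sample size. Other approaches to group inference include \citet{Mei15}, \citet{vdGS16} and \citet{Guo21}. It is natural to ask how many active groups an honest method can tolerate, and whether an efficient algorithm can reach that limit.

\subsection{Contributions of this work}

An oracle that knows $S$ obtains a confidence region of radius $(m/n)^{1/2}$. It can test $\theta=0$ against alternatives of norm $m^{1/4}n^{-1/2}$. We show that a polynomial-time method that does not know $S$ pays the additional term
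\begin{equation}\label{eq:bn}
b_n=\min\left\{\frac{q\,d^{1/2}m^{1/4}}{n},\ \left(\frac{q\,d^{1/2}}{n}\right)^{1/2}\right\}
\end{equation}
in both problems. Logarithmic factors are ignored in this summary.
\begin{enumerate}
\item \emph{An efficient method.} Forward selection followed by a semidefinite program attains $b_n$ uniformly over $\Theta$. When $n\gg m+q^2d$, it gives asymptotically exact chi-squared regions, which can be used for all groups simultaneously (Theorem~\ref{thm:upper} and Corollary~\ref{cor:inference}).
\item \emph{A matching lower bound.} If $J-|G|\ge q^2$, a polynomial-time method that improves $b_n$ by any power of $n$ would refute the hypergraph planted clique conjecture (Theorem~\ref{thm:hard}). The hard instances have $\|\Sigma-I\|\to0$. For low-degree polynomials no conjecture is needed (Proposition~\ref{prop:lowdeg}).
\item \emph{A gap.} Exhaustive search gives the radius $(m/n)^{1/2}+qd^{1/2}/n$ (Proposition~\ref{prop:exhaustive}). The factor $m^{1/4}$ in \eqref{eq:bn} is therefore a cost of computation alone.
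\end{enumerate}
Table~\ref{tab:summary} shows the resulting thresholds for a single group. To our knowledge, these are the first matching upper and lower bounds for polynomial-time inference on a group of coefficients.

\begin{table}[ht]
\centering
\caption{Number $q$ of active groups tolerated when $m=d$\label{tab:summary}}
\medskip
\begin{tabular}{lcc}
\hline\hline
 & chi-squared inference & radius $(d/n)^{1/2}$\\ \hline
de-biased group lasso \citep{MZ16} & $n^{1/2}/d$ & $n^{1/2}/d^{1/2}$\\
Section~\ref{sec:method} (optimal in polynomial time) & $n^{1/2}/d^{1/2}$ & $n^{1/2}/d^{1/4}$\\
exhaustive search & $n^{1/2}/d^{1/4}$ (if $d\le q$) & $n^{1/2}$\\ \hline
\end{tabular}

\smallskip
\parbox{0.92\linewidth}{\small Logarithmic factors are omitted and $qd\ll n$ throughout. Optimality is conditional on Conjecture~\ref{conj:hpc}. In the first column it refers to attaining the separation $d^{1/4}n^{-1/2}$ of the oracle test.}
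\end{table}

\subsection{Organization and notation}

Section~\ref{sec:method} describes the method. Section~\ref{sec:theory} states the upper and lower bounds and compares them with earlier work. Section~\ref{sec:discussion} discusses extensions and open problems. Proofs are in the Supplemental Material.

For a set $T$ of groups, $v_{(T)}$ and $X_{(T)}$ denote the corresponding coordinates and columns. The $(j,l)$ block of a matrix $E$ is $E_{(jl)}$. We write $Z=X_{(G^c)}$ and $L=\log(nJ)$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. A standard Gaussian matrix has independent $\dn(0,1)$ entries. The noncentral chi-squared law is $\chi^2_m(\lambda)$, and $\chi^2_{m,\gamma}$ is the upper $\gamma$-quantile of $\chi^2_m(0)$. Constants $c,C>0$ depend only on $M$ unless stated otherwise, and may change from line to line. Limits are taken as $n\to\infty$, with $m,d,q,J$ depending on $n$.

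Algorithms may be randomized and may use $q$ and $M$. Polynomial time means polynomial in $n$ and $p$. As is customary, we ignore rounding and count an operation on real numbers, or a Gaussian draw, as one step. See \citet{MW15} for a treatment of discretization.

\section{Screening and de-biasing}\label{sec:method}

We split the sample into parts $(X^{(1)},y^{(1)})$ and $(X^{(2)},y^{(2)})$ of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$.

\subsection{Screening the groups}

Let $P_T$ be the projection onto the columns of $X^{(1)}_{(G\cup T)}$. Put $\kappa=16M^2$ and $r_0=\lceil9\kappa^2\log n\rceil$. Starting from $T=\varnothing$, repeat the following two steps $r_0$ times.
\begin{enumerate}
\item[(1)] For each $j\notin G\cup T$, compute $\|(P_{T\cup\{j\}}-P_T)y^{(1)}\|^2$.
\item[(2)] Add to $T$ the $q$ groups with the largest values. If fewer than $q$ remain, add them all and stop.
\end{enumerate}
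Call the result $\hat T$. We do not claim that $\hat T$ contains $S$, which would need a beta-min condition. What matters is the squared norm of the coefficients that are missed. It is of order $\sigma^2qd^{1/2}/n$ up to logarithms, which is smaller by a factor $d^{1/2}$ than the squared error of the group lasso.

\subsection{The score matrix and inference}

In this subsection $X$ and $Z$ refer to the second part of the sample. We minimize $\tau$ over $V\in\R^{n_2\times m}$, symmetric matrices $E$ and $\tau\geq 0$, subject to
\begin{gather}
V^\T X_{(G)}=I_m,\qquad V^\T X_{(\hat T)}=0,\qquad \|V\|\le32(M/n_2)^{1/2},\label{eq:sdp1}\\
Z^\T VV^\T Z\preceq \frac{64Mm}{n_2^2}Z^\T Z+E,\qquad \max_{j,l\notin G}\|E_{(jl)}\|\le\tau.\label{eq:sdp2}
\end{gather}
By Schur complements this is a semidefinite program of polynomial size. Any feasible point within $1/n$ of the optimum will do, and we put $V=0$ if none is found. The estimator is
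\[
\htheta=V^\T y^{(2)}.
\]
Let $\hsigma^2$ be the residual mean square in the regression of $y^{(2)}$ on $X_{(G\cup\hat T)}$. Define
\begin{equation}\label{eq:region}
\mathcal W(t)=\frac{(\htheta-t)^\T(V^\T V)^{-1}(\htheta-t)}{\hsigma^2},\qquad
\mathcal R(\gamma)=\{t\in\R^m:\mathcal W(t)\le\chi^2_{m,\gamma}\}.
\end{equation}

Choosing a score by convex optimization goes back to \citet{ZZ14} and \citet{JM14}. The new feature is \eqref{eq:sdp2}, which adapts the semidefinite relaxation of sparse eigenvalues of \citet{dAs07}. Bounding each column of $V^\T Z$ separately allows the biases from different missed groups to point in the same direction. Constraint \eqref{eq:sdp2} certifies that they are nearly orthogonal.

\section{Asymptotic theory}\label{sec:theory}

\subsection{Validity of the method}

\begin{assumption}\label{as:size}
We have $m+qdL^2\le c_0n$, for a sufficiently small constant $c_0>0$.
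\end{assumption}

Apart from logarithms, this is the sample size needed by the oracle.

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{as:size}, for every parameter in $\Theta$,
\[
\htheta=\theta+V^\T\varepsilon^{(2)}+\Delta,
\]
where $(V,\Delta)$ is independent of $\varepsilon^{(2)}$. With probability at least $1-C(nJ)^{-2}$, the singular values of $n^{1/2}V$ lie in $[1/C,C]$ and
\begin{equation}\label{eq:upper}
\|\Delta\|\le C\sigma L^{3/2}\left(b_n+\frac{m^{3/4}}{n}\right),\qquad
\left|\frac{\hsigma^2}{\sigma^2}-1\right|\le C\left\{\left(\frac Ln\right)^{1/2}+\frac{qd^{1/2}L^2}{n}\right\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:inference}
Under Assumption~\ref{as:size}, the following hold uniformly over $\Theta$.
\begin{enumerate}
\item[(a)] For fixed $\gamma\in(0,1)$ and a constant $C_\gamma$, the ball with center $\htheta$ and radius
\[
C_\gamma\hsigma\{(m/n)^{1/2}+L^{3/2}(b_n+m^{3/4}/n)\}
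\]
contains $\theta$ with probability at least $1-\gamma-o(1)$.
\item[(b)] For suitable constants $C_1,C_2$, the test that rejects $\theta=0$ when $\mathcal W(0)>m+C_1L^3(m^{1/2}+nb_n^2)$ has size tending to zero. Its power tends to one when $\|\theta\|\ge C_2\sigma L^{3/2}(m^{1/4}n^{-1/2}+b_n)$.
\item[(c)] If $(m+q^2d)L^4=o(n)$, then $\Prob\{\theta\notin\mathcal R(\gamma)\}/\gamma\to1$ uniformly in $\gamma\in[(nJ)^{-1},1/2]$. For fixed $\gamma$, also $\Prob\{0\notin\mathcal R(\gamma)\}\to1$ when $\|\theta\|\gg\sigma m^{1/4}n^{-1/2}$.
\end{enumerate}
\end{corollary}

Part (c) gives simultaneous inference. Suppose that $\beta_0$ has at most $q$ active groups, $\|\beta_0\|\le n\sigma$ and $q^2dL^4=o(n)$. Apply the method to each $G=\{j\}$ at level $\gamma/J$. All $J$ regions then cover with probability at least $1-\gamma-o(1)$, and their diameters are $O_P[\sigma\{(d+\log J)/n\}^{1/2}]$.

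\subsection{Computational lower bounds}

A random $s$-uniform hypergraph contains each $s$-subset of its vertices independently with probability $1/2$. To plant a clique of size $k$, we choose $k$ vertices uniformly at random and add all their $s$-subsets.

\begin{conjecture}[Hypergraph planted clique]\label{conj:hpc}
Fix $s\ge2$ and $\epsilon\in(0,1/2)$. No polynomial-time test distinguishes a random $s$-uniform hypergraph on $N$ vertices from one with a planted clique of size $\lfloor N^{1/2-\epsilon}\rfloor$, with both error probabilities tending to zero.
\end{conjecture}

The case $s=2$ is the planted clique conjecture, used for sparse principal components by \citet{BR13}. The general case is a standard assumption for tensor problems \citep{ZX18,LZ20,BB20}.

\begin{assumption}\label{as:lower}
We have $m+qd\le n$ and $q^2\le J-|G|$. Moreover, $J$ is at most a fixed power of $n$, and $m,d,q,J$ can be computed from $n$ in polynomial time.
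\end{assumption}

Let $\Prob_0$ denote the law of the data when $\beta_0=0$, $\Sigma=I$ and $\sigma=1$. Our main result is the following.

\begin{theorem}\label{thm:hard}
Suppose that Conjecture~\ref{conj:hpc} and Assumption~\ref{as:lower} hold, and fix $\eta>0$.
\begin{enumerate}
\item[(a)] Fix $0\le\gamma<\gamma'\le1$. No polynomial-time test has both of the following properties for all large $n$. It rejects with probability at most $\gamma$ under $\Prob_0$. It rejects with probability at least $\gamma'$ at every point of $\Theta$ with $\|\theta\|\ge n^{-\eta}b_n$ and $\|\Sigma-I\|\le1/\log n$.
\item[(b)] Fix $\gamma<1/3$. No polynomial-time confidence ball has both of the following properties for all large $n$. It covers $\theta$ with probability at least $1-\gamma$ throughout $\Theta$. Its radius is at most $n^{-\eta}b_n$ with $\Prob_0$-probability at least $1-\gamma$.
\end{enumerate}
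\end{theorem}

Part (b) includes point estimation, by taking a ball of fixed radius. Any method also needs the radius $(m/n)^{1/2}$ and the separation $m^{1/4}n^{-1/2}$, even when $S$ is empty; see \citet{ITV10} for the latter. Hence, under Conjecture~\ref{conj:hpc} and Assumptions~\ref{as:size} and~\ref{as:lower}, the optimal polynomial-time radius and separation are
\[
(m/n)^{1/2}+b_n\qquad\text{and}\qquad m^{1/4}n^{-1/2}+b_n,
\]
up to factors $n^{o(1)}$. If $q^2d\ge n^{1+\eta}$, then $b_n\ge n^{\eta/4}m^{1/4}n^{-1/2}$. So the sample size $q^2d$ in Corollary~\ref{cor:inference}(c) is optimal for efficient tests, whatever the dimension of the target.

The next result needs no conjecture. Let $\mathcal P_D$ be the class of statistics in $L^2(\Prob_0)$ that are polynomials of degree at most $D$ in the entries of $Z$. Their coefficients may depend arbitrarily on $(X_{(G)},y)$.

\begin{proposition}\label{prop:lowdeg}
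Suppose that Assumption~\ref{as:lower} holds, $D\ge1$ and $0<\epsilon\le c/D$. There is a prior $\pi$ on $\Theta$ under which $\|\theta\|\ge\epsilon b_n/2$, such that
\[
|\E_\pi f-\E_0f|\le C(\epsilon D)^{1/2}\operatorname{var}_0(f)^{1/2}\qquad\text{for all }f\in\mathcal P_D.
\]
\end{proposition}

\subsection{Exhaustive search}

To show that the barrier is not statistical, we give an inefficient method that crosses it. Choose $V$ to minimize $\max_{T\subset G^c,\,|T|\le2q}\|V^\T X^{(2)}_{(T)}\|$, subject to the first and third constraints in \eqref{eq:sdp1}. For such a set $T$, let $\tilde\beta^{T}$ be the coefficient of $X^{(1)}_{(T)}$ in the least-squares regression of $y^{(1)}$ on $X^{(1)}_{(G\cup T)}$. Put $h_T=V^\T X^{(2)}_{(T)}\tilde\beta^T$. In the spirit of \citet{Lep91}, define
\[
\check T\in\operatorname*{argmin}_{|T|\le q}\ \max_{|B|\le q}\|h_{T\cup B}-h_T\|,\qquad \check\theta=V^\T y^{(2)}-h_{\check T},
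\]
where $T$ and $B$ range over subsets of $G^c$.

\begin{proposition}\label{prop:exhaustive}
Under Assumption~\ref{as:size}, uniformly over $\Theta$,
\[
\|\check\theta-\theta\|=O_P\bigl[\sigma\{(m/n)^{1/2}+qd^{1/2}L/n\}\bigr].
\]
If also $m\le q$ and $q^2dL^3=o(nm^{1/2})$, then the conclusions of Corollary~\ref{cor:inference}(c) hold with $\check\theta$ and this $V$ in \eqref{eq:region}.
\end{proposition}

Two examples show the size of the gap. We take $J=n^2$ and omit factors $n^{o(1)}$. If $m=d=n^{2/5}$ and $q=n^{1/2}$, exhaustive search attains the oracle radius $n^{-3/10}$, while the best polynomial-time radius is $n^{-1/5}$. If $d=1$, $m=n^{1/2}$ and $q=n^{3/4}$, the two radii are $n^{-1/4}$ and $n^{-1/8}$. In the second example, $n^{-1/8}$ is also the error of the lasso for the entire vector $\beta_0$. No efficient method does better on this one block, although the data allow it.

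\subsection{Comparison to other methods}

Corollary~\ref{cor:inference} reaches the statistical goals of \citet{ZM17}, namely simultaneous regions of parametric size without a signal strength condition. It lowers their sample size from $q^2d^2$ to $q^2d$. It does not use their bootstrap and does not estimate the distribution of the group lasso. Theorem~\ref{thm:hard} applies to every polynomial-time method, including every bootstrap of a convex estimator.

For $m=d$, the remainder of \citet{MZ16} is of order $qd/n$ on the scale of $\theta$, while ours is $qd^{3/4}/n$, apart from logarithms. Their sample size makes the remainder $o(n^{-1/2})$, which gives a full Gaussian approximation. We use the fact that chi-squared calibration only needs a remainder $o(m^{1/4}n^{-1/2})$ that is independent of the noise. Both improvements contribute to the first column of Table~\ref{tab:summary}. For $d=1$, the remainder bound of \citet{vdGS16} grows like $m^{1/2}$, while the leading term of ours grows like $m^{1/4}$.

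Earlier hardness results for sparse regression, such as \citet{ZWJ14}, rely on ill-conditioned designs. The closest lower bound we know is that of \citet{XH26}, who study computational barriers for testing a scalar functional with a general loading vector. Our barrier comes from the dimension of the target. When $d=1$, each fixed unit contrast of $\theta$ can be estimated efficiently at the rate $n^{-1/2}+q\log p/n$. The difficulty lies in finding the direction in which $\theta$ is confounded. The geometry of our hard instances extends that of \citet{CG17} and resembles sparse canonical correlation analysis \citep{GMZ17}. In a Gaussian sequence model, \citet{CD19} observed a related gap between group thresholding and subset search for a sum of vectors, only a few of which are nonzero.

\section{Generalizations and discussions}\label{sec:discussion}

\subsection{Unequal groups and other hypotheses}

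If the groups have sizes at most $d$, we may pad each of them to size $d$ with simulated $\dn(0,1)$ predictors. The enlarged parameter stays in $\Theta$, so the upper bounds apply with the padded dimensions.

After its first step, the reduction behind Theorem~\ref{thm:hard} uses only a random binary array with a planted block of ones. When $d=1$, this array can be taken to be a matrix. In that case, if $m$ and $q$ grow polynomially in $n$, the bipartite planted clique conjecture of \citet{BB20} can replace Conjecture~\ref{conj:hpc}.

\subsection{Future work}

Our lower bounds need at least $q^2$ nuisance groups. For smaller $J$ they apply with $q$ replaced by $\lfloor(J-|G|)^{1/2}\rfloor$, and we do not know the optimal rate there. It is also open whether the ordinary planted clique conjecture implies Theorem~\ref{thm:hard}. The upper bounds use Gaussian rows and errors, and we have not optimized their logarithmic factors or constants. Finally, the semidefinite program is large, and we have not studied the method numerically. A faster algorithm with the same guarantee would be useful in practice.

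\section*{\hfil Supplemental Material\hfil}
\appendix

\section{Proofs of the upper bounds}

\subsection{Preliminaries and published results}

We use two standard inequalities. Let $t>0$. If $\Xi$ is a $k\times l$ standard Gaussian matrix, then with probability at least $1-2e^{-t^2/2}$,
\begin{equation}\label{eq:DS}
(\sqrt k-\sqrt l-t)\|x\|\le\|\Xi x\|\le(\sqrt k+\sqrt l+t)\|x\|\qquad\text{for all }x\in\R^l
\end{equation}
\citep{DS01}. If $\xi$ is a standard Gaussian vector and $Q\succeq0$, then with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:LM}
|\xi^\T Q\xi-\operatorname{tr}Q|\le2\{t\operatorname{tr}(Q^2)\}^{1/2}+2t\|Q\|
\end{equation}
\citep[Lemma 1]{LM00}.

Assumption~\ref{as:size} is in force in this section. We call an event \emph{likely} if its probability is at least $1-Ce^{-2L}$. Put $K=q(r_0+1)\le CqL$. There are at most $(J+1)^k\le e^{kL}$ sets of at most $k$ groups. Let $\mathcal E$ be the event that, for $i=1,2$ and all $T\subset G^c$ with $|T|\le K$,
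\begin{equation}\label{eq:riesz}
\frac{n_i}{4M}I\preceq (X^{(i)}_{(G\cup T)})^\T X^{(i)}_{(G\cup T)}\preceq4Mn_iI.
\end{equation}
Since $m+Kd+KL\le Cc_0n$, inequality \eqref{eq:DS} with $t=n_i^{1/2}/4$ and a union bound show that $\mathcal E$ is likely. Principal submatrices and Schur complements of the matrices in \eqref{eq:riesz} satisfy the same bounds.

\subsection{Proofs of auxiliary results}

The first lemma controls the missed signal. Its proof follows the usual analysis of forward selection \citep{DK11}. The gain of $d^{1/2}$ arises because all candidate sets have the same dimension, so the mean of the noise cancels when they are compared.

\begin{lemma}\label{lm:screen}
It is likely that $\|\beta_{0(S\setminus\hat T)}\|^2\le C\sigma^2qd^{1/2}L^2/n$.
\end{lemma}

\begin{proof}
We use the first part of the sample, drop superscripts, and condition on a design satisfying \eqref{eq:riesz}. If the algorithm exhausts the groups, there is nothing to prove. Put $\mu=X\beta_0$ and $a(T)=\|(I-P_T)\mu\|^2$. For disjoint $T,B\subset G^c$ with $|T|\le q(r_0-1)$ and $|B|=q$, let
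\[
Q_B=\sum_{j\in B}(P_{T\cup\{j\}}-P_T),\qquad \tilde X=(I-P_T)X_{(B)}.
\]
Let $D$ be the block diagonal part of $\tilde X^\T\tilde X$. Then $Q_B=\tilde XD^{-1}\tilde X^\T$, whereas $P_{T\cup B}-P_T=\tilde X(\tilde X^\T\tilde X)^{-1}\tilde X^\T$. Both $D$ and $\tilde X^\T\tilde X$ satisfy the bounds \eqref{eq:riesz}. Therefore
\begin{equation}\label{eq:Q}
\kappa^{-1}(P_{T\cup B}-P_T)\preceq Q_B\preceq\kappa(P_{T\cup B}-P_T),\qquad\operatorname{tr}Q_B=qd.
\end{equation}

Take $t=3KL\le CqL^2$. The variable $\mu^\T Q_B\varepsilon$ is Gaussian with variance at most $\sigma^2\kappa\mu^\T Q_B\mu$. With probability at least $1-2e^{-t}$, it follows that
\[
2|\mu^\T Q_B\varepsilon|\le2\sigma(2t\kappa\mu^\T Q_B\mu)^{1/2}\le\tfrac12\mu^\T Q_B\mu+4\kappa t\sigma^2.
\]
Apply \eqref{eq:LM} to $\varepsilon^\T Q_B\varepsilon$, with $\operatorname{tr}(Q_B^2)\le\kappa qd$, and take a union bound over at most $e^{KL}$ pairs $(T,B)$. It is then likely that, for all such pairs,
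\begin{equation}\label{eq:unif}
|y^\T Q_By-\sigma^2qd-\mu^\T Q_B\mu|\le\tfrac12\mu^\T Q_B\mu+\omega,\qquad\omega=C\sigma^2qd^{1/2}L^2.
\end{equation}

At a given round, the algorithm picks the set $\hat B$ that maximizes $y^\T Q_By$. Choose an admissible set $B^*\supset S\setminus T$. Since $P_{T\cup B^*}\mu=\mu$, \eqref{eq:Q} gives $\mu^\T Q_{B^*}\mu\ge a(T)/\kappa$. By \eqref{eq:unif},
\[
\tfrac32\mu^\T Q_{\hat B}\mu\ge\tfrac12\mu^\T Q_{B^*}\mu-2\omega\ge a(T)/(2\kappa)-2\omega.
\]
Using \eqref{eq:Q} once more,
\[
a(T)-a(T\cup\hat B)\ge\kappa^{-1}\mu^\T Q_{\hat B}\mu\ge\{a(T)-4\kappa\omega\}/(3\kappa^2).
\]
After $r_0$ rounds, $a(\hat T)\le n^{-3}a(\varnothing)+4\kappa\omega$. Here $a(\varnothing)\le\|X_{(S)}\beta_{0(S)}\|^2\le4Mn^3\sigma^2$, so $a(\hat T)\le C\omega$. Finally, \eqref{eq:riesz} for the set $\hat T\cup S$ gives $a(\hat T)\ge n_1\|\beta_{0(S\setminus\hat T)}\|^2/(4M)$.
\end{proof}

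The second lemma constructs a good score from the unknown covariance. It concerns the second part of the sample.

\begin{lemma}\label{lm:oracle}
Fix $T\subset G^c$ with $|T|\le K$. It is likely that some matrix $V_0$ has the following properties.
\begin{enumerate}
\item[(i)] $V_0^\T X_{(G)}=I_m$, $V_0^\T X_{(T)}=0$ and $\|V_0\|\le16(M/n_2)^{1/2}$.
\item[(ii)] $V_0$ satisfies \eqref{eq:sdp2} for some $E$, with $\tau\le C(md)^{1/2}L/n$.
\item[(iii)] $\|V_0^\T X_{(B)}\|^2\le C(m+qd+qL)/n$ for all $B\subset G^c$ with $|B|\le2q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X_{(G)}=Z\Gamma+W\Lambda$, where $W$ is an $n_2\times m$ standard Gaussian matrix independent of $Z$. The eigenvalues of $\Lambda$ lie in $[M^{-1/2},M^{1/2}]$, and the rows of $Z\Gamma$ have covariance at most $MI$. Let $P$ project onto the orthogonal complement of the columns of $X_{(T)}$. Its rank is at least $n_2/2$. Put
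\[
H=W^\T PX_{(G)}=W^\T PW\Lambda+W^\T PZ\Gamma.
\]
By \eqref{eq:DS}, it is likely that $W^\T PW\succeq(n_2/4)I$, $\|W\|\le2n_2^{1/2}$ and $\|Z\Gamma\|\le2(Mn_2)^{1/2}$.

If $O$ has orthonormal columns and depends only on $Z$, then $W^\T O$ is standard Gaussian given $Z$. Taking $O$ to span the range of $PZ\Gamma$, we see that $\|W^\T PZ\Gamma\|\le C\{n(m+L)\}^{1/2}$ is likely. For small $c_0$, the least singular value of $H$ is then at least $n_2/(8M^{1/2})$. The matrix $V_0=PW(H^{-1})^\T$ satisfies (i).

Next, $V_0V_0^\T\preceq64Mn_2^{-2}PWW^\T P$ and $P\preceq I$. Hence the first inequality in \eqref{eq:sdp2} holds with
\[
E=64Mn_2^{-2}Z^\T P(WW^\T-mI)PZ.
\]
Fix $j,l\notin G$, and let $O$ span the range of $PX_{(\{j,l\})}$. Put $x=(2d)^{1/2}+(8L)^{1/2}$. By \eqref{eq:DS}, with probability at least $1-2e^{-4L}$,
\[
\|O^\T WW^\T O-mI\|\le2xm^{1/2}+x^2\le C(md)^{1/2}L,
\]
where we used $d\le m$. On $\mathcal E$ we have $\|X_{(j)}\|\|X_{(l)}\|\le4Mn_2$. A union bound over at most $J^2$ pairs proves (ii).

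For (iii), let $O$ span the range of $PX_{(B)}$. Then $\|V_0^\T X_{(B)}\|\le\|H^{-1}\|\|W^\T O\|\|X_{(B)}\|$. Apply \eqref{eq:DS} with $t^2=8qL$ and take a union bound over at most $e^{2qL}$ sets.
\end{proof}

\begin{lemma}\label{lm:chisq}
Suppose that $\lambda,\zeta\ge0$ satisfy $\lambda L/m^{1/2}\to0$ and $\zeta m^{1/2}L\to0$. Then
\[
\Prob\{\chi^2_m(\lambda)>(1\pm\zeta)\chi^2_{m,\gamma}\}/\gamma\to1
\]
uniformly in $\gamma\in[e^{-L},1/2]$.
\end{lemma}

\begin{proof}
Let $\psi$ and $\Psi$ be the density and survival function of $\chi^2_m(0)$. By \eqref{eq:LM}, $(1+\zeta)\chi^2_{m,\gamma}\le m+Cm^{1/2}L$. For $z>0$,
\[
\frac{\Psi(z)}{z\psi(z)}=\int_0^\infty\exp\{mu/2-z(e^u-1)/2\}\,du\ge\frac{e^{-1}}{1+z^{1/2}+(z-m)_+}.
\]
Indeed, $e^u-1\le u+u^2$ on $[0,1]$, so the exponent is at least $-1$ when $u\le\{1+z^{1/2}+(z-m)_+\}^{-1}$. Thus $|d\log\Psi/d\log z|\le Cm^{1/2}L$ in the relevant range. This proves the claim for $\lambda=0$.

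The law $\chi^2_m(\lambda)$ is stochastically larger than $\chi^2_m(0)$, which gives the lower bound in general. The ratio of their densities at $z$ is
\[
e^{-\lambda/2}\sum_{k\ge0}\frac{(\lambda z/4)^k}{k!\,(m/2)(m/2+1)\cdots(m/2+k-1)}\le\exp\left\{\frac{\lambda(z-m)}{2m}\right\}.
\]
This is at most $1+o(1)$ for $z\le z_1=m+Cm^{1/2}L$. Write $\chi^2_m(\lambda)=\|\xi\|^2+2\lambda^{1/2}\xi_1+\lambda$ and use \eqref{eq:LM}. For large $C$, we obtain $\Prob\{\chi^2_m(\lambda)>z_1\}\le4e^{-2L}=o(\gamma)$.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The set $\hat T$ is independent of the second part of the sample, so Lemma~\ref{lm:oracle} applies with $T=\hat T$. It is therefore likely that the program is feasible and returns $\tau\le C(md)^{1/2}L/n$. Its inequality constraints hold with slack at $V_0$, once $I/n$ is added to $E$ and $2/n$ to $\tau$. Hence the ellipsoid method finds such a point in polynomial time.

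Since $V^\T X_{(G)}=I_m$, the least singular value of $V$ is at least $1/\|X_{(G)}\|\ge cn^{-1/2}$. The largest is bounded by \eqref{eq:sdp1}.

Let $\delta\in\R^{p-m}$ agree with $\beta_0$ on the groups in $S\setminus\hat T$ and vanish elsewhere. By \eqref{eq:sdp1}, $\Delta=V^\T Z\delta$. Neither $V$ nor $\Delta$ involves $\varepsilon^{(2)}$. On $\mathcal E$ we have $\|Z\delta\|^2\le4Mn_2\|\delta\|^2$, so $\|\Delta\|^2\le C\|\delta\|^2$. By \eqref{eq:sdp2}, also
\[
\|\Delta\|^2\le\frac{64Mm}{n_2^2}\|Z\delta\|^2+\tau\Bigl(\sum_j\|\delta_{(j)}\|\Bigr)^2\le C\left(\frac mn+q\tau\right)\|\delta\|^2.
\]
Lemma~\ref{lm:screen} now gives
\[
\|\Delta\|^2\le C\sigma^2L^3\,\frac{qd^{1/2}}{n}\min\left\{1,\frac{m+q(md)^{1/2}}{n}\right\}\le C\sigma^2L^3\left(b_n^2+\frac{mqd^{1/2}}{n^2}\right).
\]
By considering the cases $qd^{1/2}\ge m^{1/2}$ and $qd^{1/2}<m^{1/2}$, we find
\begin{equation}\label{eq:cases}
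mqd^{1/2}/n^2\le b_n^2+m^{3/2}/n^2.
\end{equation}
This proves the first bound in \eqref{eq:upper}.

Let $\Pi$ be the residual projection that defines $\hsigma^2$. Its rank $k$ is at least $n_2/2$, and $k\hsigma^2=\|\Pi\varepsilon^{(2)}+\Pi Z\delta\|^2$. By \eqref{eq:LM} and a Gaussian tail bound for the cross term, it is likely that
\[
k|\hsigma^2-\sigma^2|\le C\sigma^2(nL)^{1/2}+2\|Z\delta\|^2.
\]
Lemma~\ref{lm:screen} gives the second bound in \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inference}]
For small $c_0$, \eqref{eq:upper} implies $\hsigma^2/\sigma^2\in[1/2,2]$. Part (a) follows from Markov's inequality applied to $\|V^\T\varepsilon^{(2)}\|^2$.

Given $(V,\Delta)$, the variable $\hsigma^2\mathcal W(t)/\sigma^2$ has law $\chi^2_m(\lambda_t)$. On the event of Theorem~\ref{thm:upper}, $\lambda_t\asymp n\|\theta-t+\Delta\|^2/\sigma^2$. Such a variable equals $m+\lambda_t+O_P\{(m+\lambda_t)^{1/2}\}$.

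For (b), put $\ell_n=L^3(m^{1/2}+nb_n^2)$. By \eqref{eq:upper} and \eqref{eq:cases}, both $n\|\Delta\|^2/\sigma^2$ and $m|\sigma^2/\hsigma^2-1|$ are at most $C\ell_n$. Hence, with probability tending to one,
\[
\lambda_0/4-C\ell_n\le\mathcal W(0)-m\le4\lambda_0+C\ell_n.
\]
If $\theta=0$, then $\lambda_0\le C\ell_n$. Under the stated alternative with $C_2$ large, $\lambda_0\ge cC_2^2\ell_n$. Choosing $C_1$ and then $C_2$ large proves (b).

For (c), let $\zeta$ be the second bound in \eqref{eq:upper}. Then
\[
\frac{\lambda_\theta L}{m^{1/2}}\le\frac{C(m+q^2d)L^4}{n}\to0,\qquad
\zeta m^{1/2}L\le C\left(\frac{mL^3}{n}\right)^{1/2}+\frac{C(m+q^2d)L^3}{n}\to0.
\]
The exceptional event has probability at most $Ce^{-2L}=o(\gamma)$, so Lemma~\ref{lm:chisq} gives the coverage statement. If $\|\theta\|\gg\sigma m^{1/4}n^{-1/2}$, then $\lambda_0\gg m^{1/2}$. Since $(1+\zeta)\chi^2_{m,\gamma}=m+O(m^{1/2})$ for fixed $\gamma$, the power tends to one.
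\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exhaustive}]
By Lemma~\ref{lm:oracle} with $T=\varnothing$, it is likely that the chosen $V$ satisfies $\|V^\T X^{(2)}_{(T)}\|^2\le C(m+qd+qL)/n$ for all $|T|\le2q$. Put $h=V^\T X^{(2)}_{(S)}\beta_{0(S)}$. Then
\[
\check\theta=\theta+V^\T\varepsilon^{(2)}+(h-h_{\check T}),
\]
and the last term does not involve $\varepsilon^{(2)}$.

Condition on the design. If $T\supset S$ and $|T|\le2q$, then $h_T-h$ is a centered Gaussian vector in $\R^m$. By \eqref{eq:riesz}, its covariance is at most $C\sigma^2(m+qd+qL)n^{-2}I$. By \eqref{eq:LM} and a union bound, it is likely that all such $T$ satisfy
\[
\|h_T-h\|\le t_n=C\sigma\{(m+qd+qL)(m+qL)\}^{1/2}/n.
\]
The selection criterion is then at most $2t_n$ at $T=S$, and hence at $\check T$. Taking $B=S$ gives
\[
\|h_{\check T}-h\|\le\|h_{\check T}-h_{\check T\cup S}\|+\|h_{\check T\cup S}-h\|\le3t_n.
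\]
Under Assumption~\ref{as:size}, $t_n\le C\sigma\{(m/n)^{1/2}+qd^{1/2}L/n\}$. This proves the first claim.

If $m\le q$, then $t_n\le C\sigma qd^{1/2}L/n$, so the noncentrality at $\theta$ is at most $Cq^2dL^2/n=o(m^{1/2}/L)$. The hypotheses also give $m^{3/2}L^3=o(n)$, and therefore
\[
\left(\frac{m^{1/2}qd^{1/2}L^3}{n}\right)^2=\frac{m^{3/2}L^3}{n}\cdot\frac{q^2dL^3}{nm^{1/2}}\to0.
\]
Thus $\zeta m^{1/2}L\to0$, and the proof of Corollary~\ref{cor:inference}(c) applies.
\end{proof}

\section{Proofs of the lower bounds}

\subsection{Proof overview and the hard instances}

We reverse the roles of the variables and regress the nuisance predictors $Z$ on $F=(X_{(G)},y)$. A rank-one coefficient matrix in this reversed regression creates a nonzero $\theta$ in the original one. The coefficient matrix has three natural indices: a column of $F$, a nuisance group, and a position within the group. We fill it with a planted hypergraph. The response must correspond to a planted index, and we arrange this by trying every index in turn.

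\begin{lemma}\label{lm:instance}
Let $u\in\R^m$ and $v\in\R^{p-m}$ be unit vectors, with $v$ supported on at most $q$ groups. Let $\rho_1,\rho_2\ge0$ satisfy $\rho_1+\rho_1^2+\rho_2^2\le1-1/M$, and put $a=(\rho_1u^\T,\rho_2)^\T$. Suppose that $F=(X_{(G)},y)$ and $\Xi$ are independent standard Gaussian matrices and
\begin{equation}\label{eq:reverse}
Z=Fav^\T+\Xi.
\end{equation}
Then $(X,y)$ follows \eqref{eq:model} with a parameter in $\Theta$, and
\[
\|\theta\|\ge\rho_1\rho_2/2,\qquad\|\Sigma-I\|\le\rho_1+\rho_1^2+\rho_2^2.
\]
\end{lemma}

\begin{proof}
The rows are independent and Gaussian. Write one of them as $(x,y,z)$. Then $w=v^\T z-\rho_1u^\T x$ equals $\rho_2y$ plus an independent $\dn(0,1)$ variable. The pair $(y,w)$ is independent of $(x,(I-vv^\T)z)$. Hence
\[
y\mid x,z\sim\dn\left(\frac{\rho_2(v^\T z-\rho_1u^\T x)}{1+\rho_2^2},\ \frac1{1+\rho_2^2}\right).
\]
Thus $\theta=-\rho_1\rho_2u/(1+\rho_2^2)$, $\beta_{0(G^c)}=\rho_2v/(1+\rho_2^2)$ and $\sigma^2\in[1/2,1]$. The covariance of $(x,z)$ has diagonal blocks $I$ and $I+(\rho_1^2+\rho_2^2)vv^\T$, and off-diagonal block $\rho_1uv^\T$. The claims follow.
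\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that a test $\phi$ has both properties in (a). Choose an integer $w$ and $\epsilon\in(0,1/4)$ such that $7\epsilon+5/(4w)<\eta$, and put $s=4w$. We are given an $s$-uniform hypergraph on $N'$ vertices, which may contain a planted clique of size $\lfloor N'^{1/2-\epsilon}\rfloor$. Put $N=\lfloor N'/s\rfloor$ and $n=N^w$. We detect the clique in four steps. Step 2 uses the rejection kernels and Gaussian cloning of \citet{MW15} and \citet{BBH18}.

\emph{Step 1: a four-way array.} Take $s$ disjoint sets of $N$ vertices. The hyperedges with one vertex in each set form a binary array with $s$ indices. Let
\[
s_1=\lfloor\log_Nm\rfloor,\qquad s_2=\lfloor\log_Nq^2\rfloor,\qquad s_3=\lfloor\log_Nd\rfloor,\qquad s_4=s-s_1-s_2-s_3.
\]
Since $m,q,d\le n$, we have $s_4\ge0$. Merge the indices in batches of sizes $s_1,\dots,s_4$. This gives an array on $I_1\times\dots\times I_4$, where $|I_i|=N^{s_i}$ and
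\[
m/N<|I_1|\le m,\qquad q^2/N<|I_2|\le q^2,\qquad d/N<|I_3|\le d.
\]
We identify $I_1$ with some of the target coordinates, $I_2$ with some of the nuisance groups, and $I_3$ with some of the positions within a group.

Without a clique, the entries are independent fair bits. With a clique, they equal one on a product set $A_1\times\dots\times A_4$ and are independent fair bits elsewhere. With probability tending to one, each vertex set contains between $N^{1/2-2\epsilon}$ and $N^{1/2}$ clique vertices, by Chebyshev's inequality. We condition on such a clique. Then
\begin{equation}\label{eq:sizes}
|I_i|^{1/2-2\epsilon}\le|A_i|\le|I_i|^{1/2},\qquad i=1,\dots,4.
\end{equation}

\emph{Step 2: Gaussian copies.} Put $\nu=1/\log n$, and let $\varphi_\nu$ be the $\dn(\nu,1)$ density. Let $g_1$ be $\varphi_\nu$ conditioned on the set $\{\varphi_\nu\le3\varphi_0/2\}$. The complement of this set has $\varphi_\nu$-probability at most $e^{-c\log^2n}$. For large $n$, we therefore have $g_1\le2\varphi_0$, and $g_0=2\varphi_0-g_1$ is a density. Replace each bit $b$ by an independent draw from $g_b$, using rejection sampling from $\varphi_0$. A fair bit becomes $\dn(0,1)$, and a one becomes $\dn(\nu,1)$ up to total variation $e^{-c\log^2n}$. Stopping each sampler after $\lceil\log^2n\rceil$ proposals adds an error of the same form. There are only $N^s$ entries, so the total error is $o(1)$ and we ignore it.

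Let $R=\lceil\log^2n\rceil$. Replace each entry $x$ by the $2R$ values $x/(2R)^{1/2}+\xi_r-\bar\xi$, where $\xi_1,\dots,\xi_{2R}$ are fresh $\dn(0,1)$ variables with average $\bar\xi$. These values have unit variance and are uncorrelated. We obtain $2R$ independent arrays, each with independent Gaussian entries of unit variance. The means are $\nu'=\nu/(2R)^{1/2}$ on the planted set and zero elsewhere.

\emph{Step 3: regression data.} Put $\alpha=\min[1,\{n/(q(md)^{1/2})\}^{1/2}]$, so that $b_n=\alpha qd^{1/2}m^{1/4}/n$. Fix a guess $(i,l)\in I_1\times I_4$ and a trial $r\le R$. Form an $(m+1)\times(p-m)$ matrix $\mathsf B$ as follows.
\begin{itemize}
\item The rows in $I_1$ and columns in $I_2\times I_3$ contain slice $l$ of copy $2r-1$. Each of these entries $x$ is replaced by $\alpha x+(1-\alpha^2)^{1/2}\xi$, with a fresh $\xi\sim\dn(0,1)$.
\item The last row, in the columns $I_2\times I_3$, contains row $i$ of slice $l$ of copy $2r$.
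\item All other entries are fresh $\dn(0,1)$ variables.
\end{itemize}
Draw standard Gaussian matrices $F=(X_{(G)},y)\in\R^{n\times(m+1)}$ and $\Xi'\in\R^{n\times(p-m)}$. By \eqref{eq:DS}, $\|F\|\le3n^{1/2}$ with probability at least $1-2e^{-n/2}$. On this event put
\[
Z=\frac{F\mathsf B}{3n^{1/2}}+\left(I_n-\frac{FF^\T}{9n}\right)^{1/2}\Xi',
\]
and otherwise put $Z=0$. Given such an $F$, the columns of $Z$ are independent and Gaussian with covariance $I_n$, and the mean of $Z$ is $F(\E\mathsf B)/(3n^{1/2})$.

Without a clique, the data thus have law $\Prob_0$, up to total variation $2e^{-n/2}$. Now suppose that there is a clique and $(i,l)\in A_1\times A_4$. Up to the same error, the data follow \eqref{eq:reverse}. Here $u$ and $v$ are the normalized indicators of $A_1$ and $A_2\times A_3$, and
\[
\rho_2=\nu'\left(\frac{|A_2||A_3|}{9n}\right)^{1/2},\qquad\rho_1=\alpha|A_1|^{1/2}\rho_2.
\]
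By \eqref{eq:sizes}, $v$ is supported on at most $q$ groups, and $\rho_1,\rho_2\le\nu'\le1/\log^2n$. For large $n$, Lemma~\ref{lm:instance} shows that the parameter lies in $\Theta$ and that $\|\Sigma-I\|\le1/\log n$. The lower bounds in \eqref{eq:sizes} give
\[
|A_1|\ge(m/N)^{1/2}n^{-2\epsilon},\qquad|A_2|\ge qN^{-1/2}n^{-4\epsilon},\qquad|A_3|\ge(d/N)^{1/2}n^{-2\epsilon}.
\]
Consequently, for large $n$,
\[
\|\theta\|\ge\frac{\alpha\nu'^2|A_1|^{1/2}|A_2||A_3|}{18n}\ge\frac{\nu'^2}{18}\,n^{-7\epsilon-5/(4w)}\,b_n\ge n^{-\eta}b_n.
\]

\emph{Step 4: the test.} Apply $\phi$ to the data from every guess and every trial. Declare a clique if, for some guess, more than a fraction $(\gamma+\gamma')/2$ of the trials reject. For a fixed guess, the $R$ trials are independent.

Without a clique, each trial rejects with probability at most $\gamma+o(1)$. By Hoeffding's inequality and a union bound, the probability of a false declaration is at most $N^se^{-c'R}\to0$, where $c'>0$ depends on $\gamma'-\gamma$. With a clique, each trial for a guess in $A_1\times A_4$ rejects with probability at least $\gamma'-o(1)$. The clique is then declared with probability tending to one. The running time is polynomial in $N'$, which contradicts Conjecture~\ref{conj:hpc}. This proves (a).

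For (b), suppose that such a ball exists. Reject unless the ball is contained in $\{t:\|t\|\le2n^{-\eta}b_n\}$. Under $\Prob_0$, this test rejects with probability at most $2\gamma$. If $\|\theta\|\ge n^{-\eta/2}b_n$ and $n$ is large, it rejects with probability at least $1-\gamma>2\gamma$. This contradicts (a) with $\eta/2$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lowdeg}]
Use \eqref{eq:reverse} with
\[
\rho_1^2=\epsilon\min\{1,q(md)^{1/2}/n\},\qquad\rho_2^2=\epsilon qd^{1/2}/n.
\]
Then $\rho_1\rho_2=\epsilon b_n$, and Lemma~\ref{lm:instance} applies because $\epsilon\le c$. Let the entries of $u$ be independent signs times $m^{-1/2}$. Divide $q^2$ of the nuisance groups into $q$ blocks of $q$ groups, and choose one group uniformly from each block. Let $v$ have independent signs times $(qd)^{-1/2}$ on the chosen groups, and zeros elsewhere. This defines $\pi$.

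We use the following identity \citep[Theorem 2.6]{KWB19}. Consider the likelihood ratio of a Gaussian vector with random mean $\mu$ and identity covariance against a standard Gaussian vector. Its projection onto polynomials of degree at most $D$ has squared norm $\sum_{k=0}^D\E\langle\mu,\mu'\rangle^k/k!$, where $\mu'$ is an independent copy of $\mu$. The matrix $F$ has the same law under $\Prob_0$ and $\pi$. Apply the identity given $F$, and then the Cauchy--Schwarz inequality. This yields
\begin{equation}\label{eq:lowdeg}
|\E_\pi f-\E_0f|^2\le\operatorname{var}_0(f)\sum_{k=1}^D\frac{\E|a^\T F^\T Fa'|^k\ \E|v^\T v'|^k}{k!},
\end{equation}
where $(a',v')$ is an independent copy of $(a,v)$.

Let $U$ be the number of groups shared by $v$ and $v'$. It is binomial with parameters $q$ and $1/q$. Its $k$th moment is at most that of a Poisson variable with mean one, so $\E U^k\le k^k$. Given $U$, the variable $qd\,v^\T v'$ is a sum of $Ud$ independent signs. Khintchine's inequality gives
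\[
\E|v^\T v'|^k\le\frac{(kd)^{k/2}\,\E U^{k/2}}{(qd)^k}\le\left(\frac{k}{qd^{1/2}}\right)^k.
\]

Given $(a,a')$, the variable $a^\T F^\T Fa'$ is a sum of $n$ independent products of Gaussian variables. Its mean is $n(\rho_2^2+\rho_1^2u^\T u')$. By Bernstein's inequality, its centered $L^k$ norm is at most $Ckn^{1/2}(\rho_1^2+\rho_2^2)$. The $L^k$ norm of $u^\T u'$ is at most $(k/m)^{1/2}$. Since $m\le n$,
\[
(\E|a^\T F^\T Fa'|^k)^{1/k}\le Ckn(\rho_2^2+\rho_1^2m^{-1/2})\le Ck\epsilon qd^{1/2}.
\]
The $k$th term in \eqref{eq:lowdeg} is therefore at most $(C\epsilon k^2)^k/k!\le(C\epsilon D)^k$. If $\epsilon D\le c$, the sum is at most $C\epsilon D$.
\end{proof}

\end{document}
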